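\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Rno}{R^{*}_{\mathrm{no}}}
\newcommand{\Rrt}{R^{*}_{\mathrm{rt}}}

\begin{document}

\title{Zero Dispersion of Quasi-Static SIMO Fading Channels
Without a Central-Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Durisi, Koch, and Polyanskiy proved that the best rate at
blocklength $n$ over a quasi-static single-input multiple-output (SIMO)
fading channel is within $\bigO(\log(n)/n)$ of the outage capacity, with
or without channel-state information. Their argument needs a
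Cram\'er--Esseen expansion that is uniform in the fading gain. We give a
short proof of the full result that uses no central-limit theorem. The
converse and the achievability part are both reduced to one event, namely,
that the ratio of received energy to noise energy is small. Solving a
quadratic inequality turns this event into an outage event whose threshold
is random but independent of the fading. The theorem then follows from the
mean and variance of the threshold and one Taylor expansion.
\end{abstract}

\section{Introduction}

Consider a single-input multiple-output (SIMO) channel whose fading
coefficients are drawn once and then held fixed for an entire codeword.
Let $R^*(n,\epsilon)$ be the largest rate of a code of length $n$ that has
error probability at most $\epsilon$ and whose codewords each obey a power
constraint. We ask how quickly $R^*(n,\epsilon)$ approaches its limit, the
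\emph{outage capacity} $C_\epsilon$, in two extreme cases:
\begin{enumerate}
\item[i)] both terminals have perfect channel-state information (CSIRT);
\item[ii)] neither terminal has any (no CSI).
\end{enumerate}

For the nonfading Gaussian channel, with capacity $C$ and dispersion $V$,
the answer is~\cite{ppv}
\begin{equation}\label{eq:normal}
R^*(n,\epsilon)=C-\sqrt{\frac Vn}\,Q^{-1}(\epsilon)
+\bigO\Big(\frac{\log n}{n}\Big)
\end{equation}
where $Q$ is the standard Gaussian tail function. Yang, Durisi, Koch, and
Polyanskiy~\cite[Thm.~5]{ydkp} discovered that quasi-static fading with a
smooth distribution removes the square-root term. In both cases above,
\begin{equation}\label{eq:zero}
R^*(n,\epsilon)=C_\epsilon+\bigO\Big(\frac{\log n}{n}\Big).
\end{equation}

The proof in~\cite{ydkp} conditions on the fading and approximates the
distribution of a sum of $n$ independent terms. The Berry--Esseen theorem
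is too coarse for this purpose, because its error has the very order
$1/\sqrt n$ that one wants to rule out. A Cram\'er--Esseen
expansion~\cite[Thm.~VI.1]{petrov} is used instead. This requires bounds on
moments and characteristic functions that are uniform in the fading gain,
control of an auxiliary density and two of its derivatives, and estimates
of the averaged correction terms. The converse and the achievability part
lead to different sums, each of which has to be analyzed. The same
expansion underlies the multiple-antenna extension~\cite{ydkp14} and its
recent counterpart for covert communication~\cite{liu}. Related
approximations were developed by MolavianJazi and Laneman~\cite{ml} for
receivers with CSI, and by Font-Segura, Martinez, and Guill\'en i
F\`abregas~\cite{font} for the random-coding union bound;
see~\cite[Sec.~5.5]{tan} for an exposition of~\eqref{eq:zero}.

\paragraph*{Contributions}
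We prove~\eqref{eq:zero} under the hypotheses of~\cite{ydkp}, for any
number of receive antennas and for both cases, without approximating the
distribution of any sum. Two observations make this possible. First, if the
auxiliary output distribution in the converse is matched to the \emph{rate}
and not to the fading realization, then the converse and the achievability
bound involve exactly the same event. Second, this event can be solved for
the fading gain. It occurs when the received signal-to-noise ratio (SNR)
falls below an explicit function of the noise alone. We can therefore
average over the fading first, after which only two moments of that
function matter. Apart from Taylor's theorem, the proof uses only textbook
facts about Gaussian vectors. In particular, it needs neither the
Neyman--Pearson lemma, nor the $\kappa\beta$ bound, nor a reduction to
equal-power codes.

Several ingredients are borrowed. Our converse is a change-of-measure
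argument of the kind found in~\cite{vh,ppv}, and Gaussian auxiliary
distributions of adjustable variance appear, for instance, in~\cite{vv}.
Random coding on the sphere goes back to Shannon~\cite{shannon}. The angle
decoder, its analysis through the Beta distribution, and the energy ratio
that controls it are from~\cite[Apps.~B and~D]{ydkp}. So is the idea that a
centered perturbation of size $1/\sqrt n$ changes a smooth distribution
function by only $\bigO(1/n)$ on average~\cite[Lem.~4]{ydkp}. We derive
everything that we use. To our knowledge, the reduction of both bounds to
a single fading-independent threshold is new.

\paragraph*{Notation}
Vectors are bold, with upper case for random vectors ($\bm H$) and lower
case for deterministic ones ($\bm h$). The symbols $\YY$ and $\WW$ are
random matrices. We write $\|\cdot\|$ for the Euclidean norm,
$(\cdot)^{\mathsf T}$ for the transpose, and $\CN(\bm 0,\mathsf I_n)$ for
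the law of $n$ independent circularly-symmetric complex Gaussian variables
of unit variance. Logarithms are natural. Constants implied by
$\bigO(\cdot)$ do not depend on $n$.

\section{Channel Model and Fundamental Limits}

With $r$ receive antennas, an input $\bm x\in\CC^n$ produces the
$n\times r$ output
\begin{equation}\label{eq:channel}
\YY=\bm x\bm H^{\mathsf T}+\WW .
\end{equation}
Here $\bm H\in\CC^r$ is the fading vector, and the entries of $\WW$ are
independent and $\CN(0,1)$-distributed. The message $J$ is uniform on
$\{1,\dots,M\}$, and $J$, $\bm H$, and $\WW$ are independent. Fix a power
$\rho>0$ and an error probability $0<\epsilon<1$.

\begin{dfn}
An $(n,M,\epsilon)_{\mathrm{no}}$ code is a list of codewords
$\bm c_1,\dots,\bm c_M\in\CC^n$ with $\|\bm c_j\|^2\le n\rho$, together with
a decoder $g$ such that $\PP[g(\YY)\ne J]\le\epsilon$ when $\bm c_J$ is
sent.
\end{dfn}

\begin{dfn}
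An $(n,M,\epsilon)_{\mathrm{rt}}$ code is a list of codewords
$\bm c_1(\bm h),\dots,\bm c_M(\bm h)\in\CC^n$ with
$\|\bm c_j(\bm h)\|^2\le n\rho$ for all $j$ and $\bm h$, together with a
decoder $g$ such that $\PP[g(\YY,\bm H)\ne J]\le\epsilon$ when
$\bm c_J(\bm H)$ is sent.
\end{dfn}

Let $\Rno(n,\epsilon)$ and $\Rrt(n,\epsilon)$ be the suprema of
$(\log M)/n$ over these two classes. Since CSI can be ignored,
$\Rno(n,\epsilon)\le\Rrt(n,\epsilon)$. In terms of the gain
$G\triangleq\|\bm H\|^2$, the outage function and the outage capacity are
\begin{align}
F_C(\xi)&\triangleq\PP[\log(1+\rho G)\le\xi]\\
C_\epsilon&\triangleq\sup\{\xi:F_C(\xi)\le\epsilon\}.
\end{align}

Both of our bounds use the following rotation of the receive antennas.
Given $\bm H=\bm h$, pick an $r\times r$ unitary matrix $\mathsf U$ with
$\bm h^{\mathsf T}\mathsf U=[\,\|\bm h\|\ 0\ \cdots\ 0\,]$. Because
$\WW\mathsf U$ has the same law as $\WW$,
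\begin{equation}\label{eq:rotate}
\YY\mathsf U=\big[\ \|\bm h\|\bm x+\bm Z\quad \WW'\ \big]
\end{equation}
where $\bm Z\sim\CN(\bm 0,\mathsf I_n)$ and the $r-1$ noise columns $\WW'$
are independent of each other and of $J$.

\section{Main Results}

Sections~\ref{sec:conv} and~\ref{sec:ach} bound the error probability from
both sides in terms of a single function $p_n$, and Section~\ref{sec:asy}
estimates this function. To define it, let
$\bm Z\sim\CN(\bm 0,\mathsf I_n)$ be independent of $G$, and put
\begin{equation}
A\triangleq\frac{\|\bm Z\|^2}{n},\qquad
B\triangleq\frac{\operatorname{Re}Z_1}{\sqrt n}.
\end{equation}
For $s>0$, let
\begin{align}
T_s&\triangleq\big(\sqrt{B^2+sA}-B\big)^2\label{eq:T}\\
p_n(s)&\triangleq\PP[\rho G\le T_s].\label{eq:p}
\end{align}
The parameter $s$ is the SNR that supports the rate $\log(1+s)$, and $T_s$
is a noisy version of it. The threshold $T_s$ arises as follows.

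\begin{lemma}\label{lem:threshold}
For all $\bm v\in\CC^n$ and $s>0$,
\begin{equation}
\PP\big[\|\bm v+\bm Z\|^2\le(1+s)\|\bm Z\|^2\big]
=\PP\big[\|\bm v\|^2/n\le T_s\big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
The law of $\bm Z$ is unitarily invariant, so we may take
$\bm v=[\sqrt n\,u\ 0\ \cdots\ 0]^{\mathsf T}$ with $u\ge0$. The event on
the left then reads $u^2+2Bu-sA\le0$. The roots $-B\pm\sqrt{B^2+sA}$ of
this quadratic lie on opposite sides of zero. Hence the inequality holds
if and only if $u$ is at most the larger root, that is, $u^2\le T_s$.
\end{IEEEproof}

\subsection{Converse Bound}\label{sec:conv}

\begin{thm}\label{thm:conv}
For every $s>0$, every $(n,M,\epsilon)_{\mathrm{rt}}$ code satisfies
\begin{equation}\label{eq:conv}
\epsilon\ge p_n(s)-\frac{(1+s)^n}{M}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\subsection{Achievability Bound}\label{sec:ach}

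\begin{thm}\label{thm:ach}
Let $n>r$, $M\ge1$, and $s>0$. An $(n,M,\epsilon)_{\mathrm{no}}$ code
exists whenever
\begin{equation}\label{eq:ach}
\epsilon\ge p_n(s)+\frac{(M-1)\,n^{r-1}}{(1+s)^{n-r}}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\subsection{Asymptotic Analysis}\label{sec:asy}

By~\eqref{eq:p}, $p_n(s)$ is the expected value of the distribution
function of $\rho G$ at the random point $T_s$. This point fluctuates on the
scale $1/\sqrt n$. However, the linear part of the distribution function
sees only the mean of $T_s$, and the remainder sees only its squared
deviation. The next lemma shows that both effects are of order $1/n$.

\begin{lemma}\label{lem:moments}
For all $n\ge1$ and $s>0$,
\begin{equation}
\EE[T_s]=s+\frac1n,\quad
\operatorname{Var}[T_s]=\frac{s(s+2)}{n}+\frac{4s+5}{n^2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
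See Appendix~\ref{app:moments}.
\end{IEEEproof}

We can now recover the main theorem of~\cite{ydkp}. Recall that, for
$\epsilon\ne1/2$, the $\epsilon$-dispersion is
\begin{equation}
V_\epsilon\triangleq\limsup_{n\to\infty}\,
n\left(\frac{C_\epsilon-R^*(n,\epsilon)}{Q^{-1}(\epsilon)}\right)^2 .
\end{equation}

\begin{thm}\label{thm:main}
Let $0<\epsilon<1$. Suppose that $G$ has a twice continuously
differentiable density and that $F_C'(C_\epsilon)>0$. Then
\begin{align}
\Rrt(n,\epsilon)&\le C_\epsilon+\frac{\log n}{n}
+\bigO\Big(\frac1n\Big)\label{eq:upper}\\
\Rno(n,\epsilon)&\ge C_\epsilon-r\,\frac{\log n}{n}
+\bigO\Big(\frac1n\Big).\label{eq:lower}
\end{align}
Consequently, both $\Rno(n,\epsilon)$ and $\Rrt(n,\epsilon)$ equal
$C_\epsilon+\bigO(\log(n)/n)$, and for $\epsilon\ne1/2$ the
$\epsilon$-dispersion vanishes both with CSIRT and with no CSI.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
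\end{IEEEproof}

The coefficients of $\log(n)/n$ in~\eqref{eq:upper} and~\eqref{eq:lower}
are the same as those obtained in~\cite[App.~D]{ydkp}. The smoothness
assumption enters only through the one-point estimate~\eqref{eq:taylor}
below. It is therefore enough that $G$ have a positive Lipschitz density in
some neighborhood of $(e^{C_\epsilon}-1)/\rho$, with no condition
elsewhere. Theorems~\ref{thm:conv} and~\ref{thm:ach} were chosen for ease
of analysis, and we do not claim that they improve numerically on the
bounds of~\cite{ydkp}.

\appendices

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

Condition on $\bm H=\bm h$ and on the columns $\WW'$
in~\eqref{eq:rotate}. The decoder is then a function of
$\bm v_J+\bm Z$, where $\bm v_j\triangleq\|\bm h\|\,\bm c_j(\bm h)$. Let
$\mathcal D_1,\dots,\mathcal D_M$ be its decision regions, which partition
$\CC^n$, and let
\begin{equation}
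\mathcal E_j\triangleq\big\{\bm y\in\CC^n:
\|\bm y\|^2\le(1+s)\|\bm y-\bm v_j\|^2\big\}.
\end{equation}
The power constraint gives $\|\bm v_j\|^2/n\le\rho\|\bm h\|^2$. Hence, by
Lemma~\ref{lem:threshold},
\begin{equation}\label{eq:c1}
\PP[\bm v_j+\bm Z\in\mathcal E_j]\ge\PP\big[\rho\|\bm h\|^2\le T_s\big].
\end{equation}
On $\mathcal E_j$, the density $\pi^{-n}e^{-\|\bm y-\bm v_j\|^2}$ of
$\bm v_j+\bm Z$ is at most $\pi^{-n}e^{-\|\bm y\|^2/(1+s)}$, which does not
depend on $j$. Since the decision regions are disjoint,
\begin{align}
\sum_{j=1}^M\PP[\bm v_j+\bm Z\in\mathcal E_j\cap\mathcal D_j]
&\le\int_{\CC^n}\frac{e^{-\|\bm y\|^2/(1+s)}}{\pi^n}\,d\bm y\notag\\
&=(1+s)^n .\label{eq:c2}
\end{align}
Message $j$ is decoded incorrectly whenever
$\bm v_j+\bm Z\in\mathcal E_j\setminus\mathcal D_j$. By~\eqref{eq:c1}
and~\eqref{eq:c2}, the conditional error probability, averaged over $j$, is
thus at least
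\begin{equation}
\PP\big[\rho\|\bm h\|^2\le T_s\big]-\frac{(1+s)^n}{M}.
\end{equation}
Averaging over $\bm H$ and $\WW'$ gives~\eqref{eq:conv}.

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

Draw $M$ codewords independently and uniformly from the sphere
$\|\bm x\|^2=n\rho$. For $\bm x\ne\bm 0$ and a subspace
$\mathcal V\subset\CC^n$, let
\begin{equation}
d(\bm x,\mathcal V)\triangleq
\min_{\bm v\in\mathcal V}\frac{\|\bm x-\bm v\|^2}{\|\bm x\|^2}
\end{equation}
be the squared sine of the angle between them. Put
$\gamma\triangleq1/(1+s)$, and say that a codeword $\bm x$ \emph{passes} if
$d(\bm x,\operatorname{span}\YY)<\gamma$, where $\operatorname{span}\YY$ is
the column space of $\YY$. If exactly one codeword passes, the decoder
outputs its index; otherwise it outputs $1$. This rule requires no CSI. An
error can occur only if the transmitted codeword fails or another one
passes.

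\emph{The transmitted codeword.}
Condition on this codeword $\bm x$ and on $\bm H=\bm h$.
By~\eqref{eq:rotate}, the vector $\bm Y\triangleq\|\bm h\|\bm x+\bm Z$ lies
in $\operatorname{span}\YY$, and it is nonzero almost surely. The angle
between two complex lines is symmetric in the two lines, so
\begin{equation}
d(\bm x,\operatorname{span}\YY)\le d(\bm x,\CC\bm Y)=d(\bm Y,\CC\bm x)
\le\frac{\|\bm Z\|^2}{\|\bm Y\|^2}.
\end{equation}
Thus $\bm x$ can fail only if $\|\bm Y\|^2\le(1+s)\|\bm Z\|^2$. By
Lemma~\ref{lem:threshold}, this event has probability
$\PP[\rho\|\bm h\|^2\le T_s]$, whose average over $\bm H$ is $p_n(s)$.

\emph{The other codewords.}
Each of them is independent of $\operatorname{span}\YY$, which has
dimension $r$ almost surely, and each is distributed as
$\sqrt{n\rho}\,\bm Z'/\|\bm Z'\|$ with $\bm Z'\sim\CN(\bm 0,\mathsf I_n)$.
By unitary invariance, its value of $d$ has the law of
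$\sum_{i>r}|Z_i'|^2/\sum_{i=1}^n|Z_i'|^2$. As the $|Z_i'|^2$ are
independent unit exponentials, this law is $\mathrm{Beta}(n-r,r)$. The
codeword therefore passes with probability
\begin{multline}
\frac{(n-1)!}{(n-r-1)!\,(r-1)!}\int_0^\gamma t^{n-r-1}(1-t)^{r-1}\,dt\\
\le\binom{n-1}{r-1}\gamma^{n-r}\le n^{r-1}\gamma^{n-r}.
\end{multline}

By the union bound, the error probability averaged over codebooks is at
most the right-hand side of~\eqref{eq:ach}. Some codebook does at least as
well as this average.

\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

Expanding the square in~\eqref{eq:T} gives
\begin{equation}
T_s-s=\big[s(A-1)+2B^2\big]-2B\sqrt{B^2+sA}.
\end{equation}
Under the symmetry $\bm Z\mapsto-\bm Z$, the bracket is even and the last
term is odd. The last term thus has mean zero and is orthogonal to the
bracket. Since $nA$ is the sum of the squares of $2n$ independent real
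Gaussian variables of variance $1/2$, and $nB^2$ is one of these squares,
\begin{gather*}
\EE[A]=1,\quad \EE[(A-1)^2]=\frac1n,\quad \EE[B^2]=\frac1{2n},\\
\EE[B^4]=\frac{3}{4n^2},\quad
\EE[(A-1)B^2]=\operatorname{Var}[B^2]=\frac1{2n^2}.
\end{gather*}
It follows that $\EE[T_s-s]=1/n$ and that
\begin{align*}
\EE[(T_s-s)^2]
&=\EE\big[(s(A-1)+2B^2)^2\big]+4\,\EE\big[B^4+sAB^2\big]\\
&=\Big(\frac{s^2}{n}+\frac{2s+3}{n^2}\Big)
+\Big(\frac{2s}{n}+\frac{2s+3}{n^2}\Big).
\end{align*}
Subtracting $1/n^2$ yields the variance.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $F(t)\triangleq\PP[\rho G\le t]$ and $s_0\triangleq e^{C_\epsilon}-1$.
Because $G$ has a density, $F_C$ is continuous and $F_C(0)=0$. Hence
$0<s_0<\infty$ and $F(s_0)=\epsilon$. By hypothesis, $F$ is twice
continuously differentiable near $s_0$, and
$a\triangleq F'(s_0)=e^{-C_\epsilon}F_C'(C_\epsilon)>0$. There is then a
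constant $k$ such that
\begin{equation}\label{eq:taylor}
|F(t)-\epsilon-a(t-s_0)|\le k\,(t-s_0)^2\quad\text{for all real }t.
\end{equation}
Indeed, Taylor's theorem gives such a bound for $|t-s_0|\le\delta$, for some
$\delta>0$. For all other $t$, the left-hand side is at most
$1+a|t-s_0|\le(\delta^{-2}+a\delta^{-1})(t-s_0)^2$.

Define
\begin{equation}
c\triangleq\frac{k s_0(s_0+2)+2}{a},\qquad
s_\pm\triangleq s_0-\frac1n\pm\frac cn
\end{equation}
and take $n>r$ so large that $s_->0$. By Lemma~\ref{lem:moments},
\begin{align}
\EE[T_{s_\pm}-s_0]&=\pm\frac cn\\
\EE[(T_{s_\pm}-s_0)^2]&=\frac{s_0(s_0+2)}{n}+\bigO\Big(\frac1{n^2}\Big).
\end{align}
Since $T_s$ is independent of $G$, we have $p_n(s)=\EE[F(T_s)]$. Setting
$t=T_{s_\pm}$ in~\eqref{eq:taylor} and taking expectations, we find
\begin{equation}
\Big|p_n(s_\pm)-\epsilon\mp\frac{ac}{n}\Big|
\le\frac{k s_0(s_0+2)}{n}+\bigO\Big(\frac1{n^2}\Big).
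\end{equation}
By the choice of $c$, for all sufficiently large $n$,
\begin{equation}\label{eq:bracket}
p_n(s_+)\ge\epsilon+\frac1n,\qquad p_n(s_-)\le\epsilon-\frac1n .
\end{equation}
Moreover, $\log(1+s_\pm)=C_\epsilon+\bigO(1/n)$.

\subsection{Converse}
By~\eqref{eq:bracket} and Theorem~\ref{thm:conv} with $s=s_+$, every
$(n,M,\epsilon)_{\mathrm{rt}}$ code has $M\le n(1+s_+)^n$. Taking
logarithms and dividing by $n$ proves~\eqref{eq:upper}.

\subsection{Achievability}
Take $s=s_-$ and $M=\lceil n^{-r}(1+s_-)^{n-r}\rceil$. The last term
of~\eqref{eq:ach} is then at most $1/n$. By~\eqref{eq:bracket} and
Theorem~\ref{thm:ach}, there is an $(n,M,\epsilon)_{\mathrm{no}}$ code, and
its rate is at least
\begin{equation}
\Big(1-\frac rn\Big)\log(1+s_-)-r\,\frac{\log n}{n}.
\end{equation}
This proves~\eqref{eq:lower}.

Together with $\Rno(n,\epsilon)\le\Rrt(n,\epsilon)$, the two bounds
give~\eqref{eq:zero} in both cases. Finally,
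$n(C_\epsilon-R^*(n,\epsilon))^2=\bigO((\log n)^2/n)\to0$, so both
dispersions are zero.

\end{document}
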